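\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Vir}{{\rm Vir}}
\newcommand{\br}{{\rm br}}
\newcommand{\p}{\partial}
\newcommand{\g}{\mathfrak g}
\newcommand{\qed}{\hfill$\Box$\par}
\newcommand{\st}[2]{\par\medskip\noindent{\bf #1} {\it #2}\par\medskip}
\newcommand{\pf}[1]{\par\smallskip\noindent{\it #1.}\ }
\newcommand{\sect}[1]{\par\bigskip\noindent{\bf #1}\par\smallskip\noindent}
\begin{document}

\begin{center}
{\large\bf Cohomology of the Higher Rank Virasoro Algebras\\
and of Their Harish-Chandra Modules}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Abstract:} We study the cohomology of the centerless Virasoro algebra of rank $n$ in all degrees. It is proved that the Betti numbers are finite and depend only on $n$, that they grow exponentially as soon as $n\ge2$, and that the third one equals $n$. Finiteness comes from a theorem on modules: a tensor product of uniformly bounded Harish-Chandra modules is noetherian. As an application, all Ext groups between uniformly bounded modules of finite length are shown to be finite dimensional over the higher rank Virasoro and super-Virasoro algebras and over all generalized Witt algebras of finite rank.}

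\sect{1. \ Introduction}%
Let $M\subset\C$ be a free abelian group of rank $n\ge1$. The {\it centerless Virasoro algebra of rank $n$} is the Lie algebra $W=W[M]$ with basis $\{L_\mu\,|\,\mu\in M\}$ and bracket $[L_\mu,L_\nu]=(\nu-\mu)L_{\mu+\nu}$. Its universal central extension is the {\it rank $n$ Virasoro algebra} $\Vir[M]$ of Patera and Zassenhaus [15], see also [18]. Let $A=\C[M]$, with basis $\{t^\mu\}$ and derivation $\p t^\mu=\mu t^\mu$, and write $f'=\p f$. Then $L_\mu=t^\mu\p$, so $W=A\p$ consists of the vector fields tangent to an irrational line on an $n$-dimensional torus. For $a,b\in\C$, the {\it module of the intermediate series} $A_{a,b}$ is the space $A$ with the action
$$f\p\cdot g=f(g'+ag)+bf'g.\eqno(1.1)$$
The adjoint module is $A_{0,-1}$. We call a module {\it bounded} if $L_0$ is diagonalizable on it, its weight multiplicities are uniformly bounded, and its weights lie in finitely many cosets of $M$.

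The irreducible weight modules with finite multiplicities, or {\it Harish-Chandra modules}, are known. They were classified by Mathieu [14] for $n=1$, by Su [16,17] and Lu and Zhao [13] for $n\ge2$, and by Billig and Futorny [3] for the algebra of all vector fields on a torus. The bounded ones look the same in every rank: they are subquotients of the $A_{a,b}$. The way in which they fit together is governed by cohomology.

In rank one, the cohomology was found by Gelfand and Fuks [11] in the computation that produced the Virasoro cocycle. It is that of the free loop space of $S^3$, so it is one dimensional in every degree $k\ne1$. For the algebra of all vector fields on a compact manifold there are the finiteness theorem of Gelfand and Fuks (see [10]) and the topological description of Haefliger and of Bott and Segal [5]. The algebraic counterpart is due to Hennion and Kapranov [12]; see also [2,4,7]. This theory uses that the vector fields act transitively, which $W[M]$ does not when $n\ge2$. With trivial coefficients, only $H^1(W)=0$ and $\dim H^2(W)=1$ seem to be known in higher rank. So one may ask:

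{\it Is the cohomology of a higher rank Virasoro algebra finite dimensional in each degree, and how does it differ from that in rank one?}

To state the answer, take as {\it letters} the subsets $J\subset\{1,\dots,n-1\}$, and give $J$ the degree $|J|+2$. Call a nonempty word in these letters {\it admissible} if every cyclic rotation fixing it has Koszul sign $+1$. Let $\nu_k$ be the number of admissible words of total degree $k$, up to rotation. No continuity is imposed on cochains.

\st{Theorem 1.1.}{Let $h_k=\dim H^k(W[M],\C)$.

{\rm(1)} Each $h_k$ is finite and depends only on $k$ and the rank $n$.

{\rm(2)} $h_k\ge\nu_k+\nu_{k-1}$ for all $k\ge1$. If $n\ge2$, then $\liminf h_k^{1/k}\ge\rho^{-1}>1$, where $\rho>0$ satisfies $\rho^2(1+\rho)^{n-1}=1$. In particular the cohomology ring is not finitely generated.

{\rm(3)} $h_3=n$.}

The bound in (2) is the $k$th Betti number of the free loop space of the wedge of the $2^{n-1}$ spheres $S^{|J|+3}$, and it is realized by explicit cocycles. It is exact for $n=1$, and for $k\le3$ in every rank. We do not determine $h_k$ for $k\ge4$. Part (1) rests on the following result.

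\st{Theorem 1.2.}{A tensor product of finitely many bounded $\Vir[M]$-modules is noetherian.}

Let $\Gamma\subset\C^m$ be a finitely generated subgroup spanning $\C^m$, and let $\mathcal D$ be the $m$-dimensional space of derivations of $\C[\Gamma]$ given by the linear forms on $\C^m$. The {\it generalized Witt algebra} is $W(m,\Gamma)=\C[\Gamma]\mathcal D$. A generic $\p\in\mathcal D$ is injective on $\Gamma$, and then $\C[\Gamma]\p$ is a centerless Virasoro algebra. Over this subalgebra, $W(m,\Gamma)$ is bounded, and so is each of its uniformly bounded weight modules of finite length. The same holds for the higher rank super-Virasoro algebras of [17] over their even parts. All these algebras are therefore covered by the following application.

\st{Theorem 1.3.}{Let $\g$ be a Lie superalgebra with a homomorphism $\Vir[M]\to\g_{\bar0}$ that makes $\g$ a bounded module. Let $U,V$ be $\g$-modules that are bounded over $\Vir[M]$. Then ${\rm Ext}^k_\g(U,V)$ is finite dimensional for all $k$. In particular, so is $H^k(\g,V)$.}

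Several ideas are borrowed. Deducing finiteness of homology from noetherianity of tensor products goes back to Feigin and Fuks [8]; Feigin, Kanel-Belov and Khoroshkin [9] carried it out for subalgebras of finite codimension in the polynomial vector fields. The quadratic operators in Lemma 2.3 are versions of the differentiators of [3]. Filtering cochains by diagonals is the method of Gelfand and Fuks. Our cocycles combine cup products of the divergence (compare [4]) with Floquet reduction and Chen's iterated integrals [6].

In Section 2 we prove Theorems 1.2, 1.3 and 1.1(1). In Section 3 we construct cocycles and the cycles that detect them, which gives Theorem 1.1(2). Section 4 treats degree three.

\sect{2. \ Preliminaries and the Finiteness Theorems}%
We need the following consequence of the classification.

\st{Lemma 2.1.}{A bounded $\Vir[M]$-module has finite length, and its composition factors are subquotients of modules $A_{a,b}$.}

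\pf{Proof} An irreducible bounded module is a subquotient of some $A_{a,b}$, by [14] for $n=1$ and by [16] for $n\ge2$. So it is trivial, or its weights include all nonzero elements of a coset. Hence a bounded module $V$ supported in the coset of $\lambda\ne0$ has length at most $\dim V_0+\dim V_\lambda$.\qed\medskip

In order to vary $M$, we work in this section over one of two noetherian rings $R$:

(i) $R=\C$ and $M\subset\C$;

(ii) $M=\Z z_1+\dots+\Z z_n$ and $R=\C[z_1,\dots,z_n][\mu^{-1}\,|\,0\ne\mu\in M]$.

\noindent In both cases the nonzero elements of $M$ are units of $R$. Define $A=R[M]$, $W$ and $A_{a,b}$ as before, with $a,b\in\C$, and with $a=0$ in case (ii). Tensor products are taken over $R$. We prove by induction on $k$ that
$$F=A_{a_1,b_1}\otimes\dots\otimes A_{a_k,b_k}\ \mbox{ is noetherian}.\eqno(2.1)$$
This is clear for $k=0$. Fix $k\ge1$ and assume it for $k-1$.

We regard $P=P_k=A^{\otimes k}$ as the ring of functions of $k$ points $u_1,\dots,u_k$ of the torus ${\rm Spec}\,A$, and write $\p_i$ for $\p$ acting in $u_i$. Then $F=P$, and $f\p$ acts by
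$$\sum_i\big(f(u_i)D_i+b_if'(u_i)\big),\qquad D_i=\p_i+a_i.\eqno(2.2)$$
Let $I_{ij}$ be the ideal of the diagonal $u_i=u_j$, and let $I=\prod_{i<j}I_{ij}$. These ideals are stable under the action of $W$ on $P$ by derivations.

\st{Lemma 2.2.}{For every $l$, the module $F/I^lF$ is noetherian.}

\pf{Proof} By the Artin--Rees lemma, $I^l\supset\bigcap I_{ij}^r$ for large $r$. So it suffices to treat
$$I_{12}^rF/I_{12}^{r+1}F\cong\big(S^r_A\Omega\otimes_AA_{a_1+a_2,b_1+b_2}\big)\otimes A_{a_3,b_3}\otimes\dots\otimes A_{a_k,b_k},$$
where $\Omega$ is the module of differentials of $A$ over $R$. Contraction with $\p$ gives an exact sequence $0\to A_{0,0}^{\oplus(n-1)}\to\Omega\to A_{0,1}\to0$. Thus the first factor has a finite filtration with quotients $A_{a_1+a_2,b_1+b_2+j}$, and the inductive assumption applies.\qed\medskip

The map $\p+a:A_{a,0}\to A_{a,1}$ is a homomorphism whose kernel and cokernel are $0$ or the trivial module $R$. By induction we may therefore assume that
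$$b_1=\dots=b_s=1,\qquad b_i\ne0,1\ \mbox{ for }i>s.$$
Let $F^0$ be obtained from $F$ by changing $b_1,\dots,b_s$ to $0$. Then $D=D_1\cdots D_s$ is a homomorphism $F^0\to F$, and $F/DF$ is noetherian, again by induction. Put $G=S_s\times S_{k-s}$ and $B=P^G$. The ring $B$ is noetherian, and $P$ is finite over it.

\st{Lemma 2.3.}{There exists $l$ such that, for every $q\in(I^l)^G$, the operator $D\circ q$ on $F$ is the action of an element of $U(W)$.}

\pf{Proof} Let $m=2k-s$. Divide variables $v_1,\dots,v_m$ into $s$ blocks of size one and $k-s$ blocks of size two. Map $A^{\otimes m}$ to $U(W)$ by $f_1\otimes\dots\otimes f_m\mapsto(f_1\p)\cdots(f_m\p)$. By (2.2), an element $\Phi\in A^{\otimes m}$ acts on $F$ by a sum of differential operators indexed by the maps $\pi:\{1,\dots,m\}\to\{1,\dots,k\}$. The coefficients of the $\pi$th term are derivatives of $\Phi$ of order $\le m$, evaluated at $v_r=u_{\pi(r)}$.

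Fix $0\ne\mu\in M$ and set $\zeta(v,w)=\frac1{2\mu^2}(1-t^\mu(w)/t^\mu(v))^2$. On $A_{a,b}$, with $E=\p+a$, we have
$$(f\p)(g\p)=fgE^2+(fg'+bfg'+bf'g)E+bfg''+b^2f'g'.$$
So an element $\zeta(v,w)H(v,w)\in A^{\otimes2}$ acts as multiplication by $b(1-b)H(u,u)$.

Let $\epsilon$ run over the $2^{k-s}$ ways to choose one variable from each block, and let $v^\epsilon$ be the chosen $k$-tuple. Take any $q_\epsilon\in I^{m+1}$. Let $\Phi$ be the product of all the $q_\epsilon(v^\epsilon)$ and of one factor $\zeta$ for each block of size two. Then $\Phi$ vanishes to order $>m$ whenever two variables from different blocks coincide. As there are $k$ blocks, the $\pi$th term is zero unless $\pi$ sends the blocks bijectively to the tensor factors. A block of size two acts as zero on a factor with $b_i=1$, while $f\p$ acts on such a factor as $D_i\circ f$. Hence $\Phi$ acts as
$$\prod_{i>s}b_i(1-b_i)\cdot D\circ\sum_{\sigma\in G}\sigma\Big(\prod_\epsilon q_\epsilon\Big).$$
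The lemma follows with $l=2^{k-s}(m+1)$.\qed\medskip

For $\sigma\in G$, let $F^\sigma$ be $F$ with its factors permuted by $\sigma$. Put $\hat F=\bigoplus_\sigma F^\sigma$, a free $P$-module of finite rank. The map $\iota:F\to\hat F$, $\iota(v)=(\sigma v)_\sigma$, commutes with $W$, $B$ and $D$. Here $D_i$ and $b_i$ act on each summand $F^\sigma$ with the parameters of its $i$th factor. For a submodule $N\subset F$, define
$$\hat N=P\iota(N),\qquad\bar N=\{w\in\hat F\,|\,I^jw\subset\hat N\mbox{ for some }j\},\qquad Q=\iota^{-1}(\bar N).$$
All three are $W$-modules, and $Q\supset N$ is also a $B$-module.

\st{Lemma 2.4.}{We have $D_i\bar N\subset\bar N$ for all $i$, and $Q\cap DF=DQ$.}

\pf{Proof} The module $\hat N$ is stable under $P$ and under the operators (2.2). So for any $\Phi(u;v)\in P\otimes A$ it is stable under
$$\sum_j\big(\Phi(u;u_j)D_j+\Phi'(u;u_j)b_j\big),\eqno(2.3)$$
where the prime refers to $v$. Choose $\mu_j\in M$ for $j\ne i$, and $0\ne\mu\in M$. Put
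$$\Phi_0=\prod_{j\ne i}\big(t^{\mu_j}(v)-t^{\mu_j}(u_j)\big)^2,\qquad p=\Phi_0(u;u_i),\qquad p_1=\Phi_0'(u;u_i).$$
For $\Phi=\Phi_0\cdot\big(p-p_1\mu^{-1}(t^\mu(v)/t^\mu(u_i)-1)\big)$, the operator (2.3) equals $p^2D_i$. As the $\mu_j$ vary, the elements $p^2$ generate an ideal containing a power $I^c$. Thus $I^cD_i\hat N\subset\hat N$. If $I^jw\subset\hat N$, the Leibniz rule gives $I^{c+j+1}D_iw\subset\hat N$. This is the first claim, and it implies $DQ\subset Q$.

The $D_i$ are diagonal in the basis of monomials. Their eigenvalues, and the differences of these, are zero or units. So $\bar N$ is the sum of its joint eigenspaces. Let $D^+$ be the inverse of $D$ on the monomials that $D$ does not kill, and zero on the others. Then $D^+$ preserves $\bar N$ and commutes with $\iota$, so it preserves $Q$. Any $v\in Q\cap DF$ equals $DD^+v$, which lies in $DQ$.\qed

\pf{Proof of (2.1)} Choose $j$ with $I^j\bar N\subset\hat N$. For $q\in(I^j)^G$ and $v\in Q$ we have $\iota(qv)=\sum p_\alpha\iota(v_\alpha)$ with $p_\alpha\in P$ and $v_\alpha\in N$. This says that $qv=\sum\sigma^{-1}(p_\alpha)v_\alpha$ for every $\sigma\in G$. Averaging over $G$ gives $qv\in BN$. Put $\mathfrak j=(I^l)^G(I^j)^G$, with $l$ as in Lemma 2.3. That lemma now yields
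$$D(\mathfrak jQ)\subset N\subset Q.\eqno(2.4)$$
The actions of $f\p$ on $F$ and on $F^0$ differ by $\sum_{i\le s}f'(u_i)\in B$. Hence $Q$ and $\mathfrak jQ$ are also submodules of $F^0$.

We claim that $Q/D(\mathfrak jQ)$ is noetherian. By Lemma 2.4, $Q/DQ$ embeds in $F/DF$. Next, $DQ/D(\mathfrak jQ)$ is a quotient of the subquotient $Q/\mathfrak jQ$ of $F^0$. By Artin--Rees over $B$, we have $\mathfrak jQ\supset Q\cap\mathfrak j^rP$ for some $r$. Each $q\in I^j$ is a root of $\prod_\sigma(X-\sigma q)$, so $q^{|G|}\in(I^j)^GP$, and likewise for $I^l$. Therefore $\mathfrak j^rP$ contains a power of $I$, and $Q/\mathfrak jQ$ is noetherian by Lemma 2.2. This proves the claim.

Now let $N_1\subset N_2\subset\cdots$ be submodules of $F$. The $P$-modules $\hat N_i$ stabilize, so the same $Q$ and $\mathfrak j$ serve for all large $i$. By (2.4) and the claim, the chain stabilizes.\qed

\pf{Proof of Theorem 1.2} By Lemma 2.1, the tensor product has a finite filtration whose quotients are subquotients of modules (2.1).\qed

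\pf{Proof of Theorem 1.3} The restricted dual $V^\vee=\bigoplus V_\lambda^*$ is a $\g$-module and is bounded. The homology $H_k(\g,U\otimes V^\vee)$ is a subquotient of $\g^{\otimes k}\otimes U\otimes V^\vee$ on which $\Vir[M]$ acts trivially. It is noetherian by Theorem 1.2, hence finite dimensional. Its dual is ${\rm Ext}^k_\g(U,\bar V)$, where $\bar V=\prod V_\lambda$. Every $L_0-\lambda$ is invertible on $\bar V/V$. So $L_0$ is invertible on the cochains of $\g$ with values in ${\rm Hom}(U,\bar V/V)$, while it acts as zero on their cohomology. Thus ${\rm Ext}^*_\g(U,\bar V/V)=0$, and ${\rm Ext}^k_\g(U,V)={\rm Ext}^k_\g(U,\bar V)$.\qed

\pf{Proof of Theorem 1.1(1)} Finiteness is a case of Theorem 1.3. All the algebras of rank one are isomorphic, so let $n\ge2$ and take $R$ as in (ii). By (2.1), the homology $H_k$ of the $R$-Lie algebra $W$ is a finitely generated $R$-module. The group $SL_n(\Z)$ acts on $R$ and $M$ by linear substitutions, and semilinearly on $W$. So the Fitting ideals of $H_k$ are invariant.

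A nonzero invariant ideal of $R$ meets $\C[z_1,\dots,z_n]$ in a nonzero invariant ideal. Since $SL_n(\Z)$ is Zariski dense in $SL_n(\C)$, the zero set of the latter ideal is contained in $\{0\}$. The ideal thus contains a power of the unit $z_1$. Hence each Fitting ideal of $H_k$ is $0$ or $R$, so $H_k$ is projective of constant rank.

A nonnegatively graded chain complex of free modules with projective homology is split, so its homology commutes with base change. Every complex algebra $W[M]$ of rank $n$ arises by base change along some homomorphism $R\to\C$. Therefore $h_k$ is the rank of $H_k$.\qed

\sect{3. \ Cocycles Attached to Cyclic Words}%
From now on $R=\C$. After rescaling, $M$ has a basis $\beta_0=1,\beta_1,\dots,\beta_{n-1}$. Put $t=t^1$. For $1\le r<n$, define a derivation $\delta_r$ of $A$ by $\delta_rt^\mu=m_rt^\mu$, where $\mu=\sum m_r\beta_r$.

For a letter $J=\{r_1<\dots<r_j\}$ of degree $k=j+2$, set
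$$\eta_J(f_1\p,\dots,f_k\p)=\det\big(g_i,\ \p g_i,\ \delta_{r_1}g_i,\dots,\delta_{r_j}g_i\big)_{1\le i\le k},\qquad g_i=f_i'.\eqno(3.1)$$
This is a cocycle with values in $A_{0,1}$. Indeed, $f\p\mapsto f'$ is a $1$-cocycle with values in $A_{0,0}$, and the determinant is a homomorphism $\Lambda^kA_{0,0}\to A_{0,1}$. The latter holds because $[\p,f\p]=f'\p$ and $[\delta_r,f\p]=\delta_r(f)\p$, and the terms containing $\delta_r(f)$ repeat the second column. The constant term of $\eta_\emptyset$ is a multiple of the Virasoro cocycle.

For $\sigma\in S_m$, let $C_\sigma\subset(\mathbb R/2\pi\Z)^m$ be the open set on which $\tau_{\sigma(1)},\dots,\tau_{\sigma(m)}$ are distinct and in positive cyclic order. There are $(m-1)!$ such sets, and they are disjoint.

\st{Lemma 3.1.}{For each $m\ge1$ there is a $W$-invariant linear form $\lambda_m$ on $A_{0,1}^{\otimes m}$ such that
$$\lambda_m(q)=\int_{C_{\rm id}}q(e^{i\tau_1},\dots,e^{i\tau_m})\,d\tau\qquad\mbox{for }q\in\C[t^{\pm1}]^{\otimes m}.$$}

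\pf{Proof} Let $\mathcal F$ be the free associative algebra on $X_1,\dots,X_m$ modulo the words of length $>m$. For $\omega_1,\dots,\omega_m\in A$, put $\omega=\sum\omega_aX_a$. Since $A=\p A\oplus\C$, the equation
$$\p g=g\omega-\Omega g,\qquad g\in A\otimes\mathcal F,\quad\Omega\in\mathcal F,\eqno(3.2)$$
can be solved degree by degree, with $g=1$ and $\Omega=0$ in degree zero. If $(\tilde g,\tilde\Omega)$ is a second such solution, then $h=\tilde gg^{-1}$ satisfies $\p h=h\Omega-\tilde\Omega h$. Taking the coefficient of $t^0$ shows that $\Omega$ and $\tilde\Omega$ are conjugate in $\mathcal F$.

Let ${\rm tr}:\mathcal F\to\C$ be the sum of the coefficients of the $m$ rotations of $X_1\cdots X_m$. It vanishes on commutators. Hence
$$\lambda_m(\omega_1\otimes\dots\otimes\omega_m)=i^{-m}\,{\rm tr}\,e^{2\pi i\Omega}$$
is well defined. It is multilinear, as one sees by choosing $g-1$ with no $t^0$ term.

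The element $f\p$ moves $\omega$ to $\omega+\varepsilon\p(f\omega)$, where $\varepsilon^2=0$. The pair $(g(1+\varepsilon f\omega),\Omega)$ solves (3.2) for this new element. So $\lambda_m$ is invariant.

If all $\omega_a$ lie in $\C[t^{\pm1}]$, we may take $g\in\C[t^{\pm1}]\otimes\mathcal F$. Then $Y(\tau)=e^{i\tau\Omega}g(e^{i\tau})$ satisfies $dY/d\tau=iY\omega$, and $e^{2\pi i\Omega}$ is conjugate to
$$Y(0)^{-1}Y(2\pi)=\sum_di^d\int_{0<\tau_1<\dots<\tau_d<2\pi}\omega(e^{i\tau_1})\cdots\omega(e^{i\tau_d})\,d\tau.$$
Applying tr gives the stated formula.\qed\medskip

The map $\xi(f\p)=f$ is another $1$-cocycle with values in $A_{0,0}$, and multiplication $A_{0,0}\otimes A_{0,1}\to A_{0,1}$ is a homomorphism. For a word $w=J_1\cdots J_m$ we thus obtain cocycles with trivial coefficients,
$$\Psi_w=\lambda_m(\eta_{J_1}\cup\dots\cup\eta_{J_m}),\qquad\Psi'_w=\lambda_m\big((\xi\cup\eta_{J_1})\cup\eta_{J_2}\cup\dots\cup\eta_{J_m}\big),\eqno(3.3)$$
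of degrees $\deg w$ and $\deg w+1$.

To show that these classes are independent, we construct cycles. Map $P_k$ onto $\Lambda^kW$ by $[f_1\otimes\dots\otimes f_k]=f_1\p\wedge\dots\wedge f_k\p$, and put
$$\br_{ij}Y=(\p_j-\p_i)Y|_{u_i=u_j}\qquad\mbox{for }Y\in P_k.$$
The boundary of $[Y]$ is a signed sum of the chains $[\br_{ij}Y]$. So $[Y]$ is a cycle if all $\br_{ij}Y$ vanish. Note that $\eta_J[Y]$ is obtained by applying to $Y$ a homogeneous constant coefficient differential operator of order $2|J|+3$ and restricting to the small diagonal $u_1=\dots=u_k$.

\st{Lemma 3.2.}{For each letter $J$, with $j=|J|$ and $k=j+2$, there is a skew-symmetric $Z_J\in P_k$ with the following properties. All $\br_{ii'}Z_J$ are zero, and $Z_J$ vanishes to order $2j+3$ on the small diagonal. Moreover $\eta_J[Z_J]=1$, and $\eta_{J'}[Z_J]=0$ for the other letters $J'$ of size $j$.}

\pf{Proof} Write $\Pi(T)=\prod_{i=1}^k(T-t(u_i))=\sum_d\Pi_dT^d$, and define
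$$F_r=\sum_{d=0}^k\frac{\Pi_d}{d+\beta_r}\,t^{d+\beta_r}\qquad(0\le r<n).$$
These are elements of $A$ with coefficients symmetric in $u_1,\dots,u_k$. The derivative $\p F_r=t^{\beta_r}\Pi(t)$ vanishes at every $u_i$. Put
$$Z=\det\big(1,\ F_0(u_i),\ F_{r_1}(u_i),\dots,F_{r_j}(u_i)\big)_{1\le i\le k}.$$
In $\br_{ii'}Z$, a derivative falling on the argument of the $F_r$ produces a zero row. A derivative falling on their coefficients leaves two equal rows. So $\br_{ii'}Z=0$.

Since $Z$ is homogeneous for the $M$-grading, it is enough to study it near the identity of the torus. Use local coordinates $x,y_1,\dots,y_{n-1}$ with $t=e^x$ and $t^{\beta_r}=e^{\beta_rx+y_r}$ for $r\ge1$. Then $\p=\p/\p x$ and $\delta_r=\p/\p y_r$. After subtracting a multiple of the first column, the column $F_0(u_i)$ has lowest order term $\int_0^{x_i}\prod_l(\tau-x_l)\,d\tau$. Similarly, for $r\ge1$, the column $F_r(u_i)$ has lowest order term $c_ry_{r,i}$, where
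$$c_r=\sum_d\binom kd\frac{(-1)^{k-d}}{d+\beta_r}=\frac{(-1)^kk!}{\beta_r(\beta_r+1)\cdots(\beta_r+k)}\ne0.$$
Up to a nonzero constant, the lowest order term of $Z$ is therefore
$$Z_0=\det\Big(1,\ \int_0^{x_i}\prod_l(\tau-x_l)\,d\tau,\ y_{r_1,i},\dots,y_{r_j,i}\Big),$$
which has degree $2j+3$. The operator of $\eta_{J'}$ kills $Z_0$ if $J'\ne J$. By skew-symmetry, the operator of $\eta_J$ sends $Z_0$ to
$$k!\,\p_1\p_2^2\p_3\cdots\p_k\int_{x_1}^{x_2}\prod_l(\tau-x_l)\,d\tau=(-1)^jk!\,\p_1\p_2^2\,\frac{(x_1-x_2)^3}6=(-1)^jk!.$$
Thus $\eta_J[Z]$ is a nonzero multiple of a monomial $t^\mu$. Take for $Z_J$ a suitable multiple of $Z\sum_it^{-\mu}(u_i)$.\qed

\st{Lemma 3.3.}{Let $w$ run over representatives of the admissible words up to rotation. Then the classes of the $\Psi_w$ and $\Psi'_w$ are linearly independent.}

\pf{Proof} Let $w=J_1\cdots J_m$ have degree $k$. Divide $u_1,\dots,u_k$ into consecutive clusters of sizes $|J_a|+2$. We first choose a Laurent polynomial $\chi$ in the $t(u_i)$ with three properties:

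(a) $\chi$ is symmetric in each cluster;

(b) $\chi$ vanishes to order $>2k$ when two points of different clusters coincide;

(c) the function $\bar\chi\in\C[t^{\pm1}]^{\otimes m}$, obtained by collapsing each cluster to a point, has integral $1$ over $C_{\rm id}$ and $0$ over the other sets $C_\sigma$.

\noindent Let $\chi_0$ be the product of $\big(2-t(u_i)/t(u_{i'})-t(u_{i'})/t(u_i)\big)^{k+1}$ over all pairs in different clusters. It satisfies (a) and (b), and $\bar\chi_0>0$ on each $C_\sigma$. So the $(m-1)!$ forms $q\mapsto\int_{C_\sigma}\bar\chi_0q$ on Laurent polynomials are linearly independent, and some $\bar\chi_0q$ satisfies (c). Lift $q$ to a function satisfying (a) by replacing each power of its $a$th variable by the average of that power over the $a$th cluster. Let $\chi$ be the product of this lift and $\chi_0$.

Put $Y_w=\chi\cdot(Z_{J_1}\otimes\dots\otimes Z_{J_m})$. By (a), (b) and Lemma 3.2, all $\br_{ii'}Y_w$ vanish. So $[Y_w]$ is a cycle.

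Let $w'=J'_1\cdots J'_{m'}$ have degree $k$. Then $\Psi_{w'}[Y_w]$ is a signed sum over the ways to distribute $u_1,\dots,u_k$ among the $m'$ factors in (3.3). By (b), a term is zero if one factor receives points from two clusters. Hence $\Psi_{w'}[Y_w]=0$ if $m'<m$.

If $m'=m$, the remaining terms give the $\sigma(a)$th cluster to the $a$th factor, for some $\sigma\in S_m$, and the sign of such a term is the Koszul sign of $\sigma$. All derivatives must fall on the $Z_{J_a}$, because of their order of vanishing. By Lemmas 3.1 and 3.2, the term is $\int_{C_\sigma}\bar\chi$ if $J'_a=J_{\sigma(a)}$ for all $a$, and zero otherwise. By (c), only rotations contribute. So $\Psi_{w'}[Y_w]=0$ unless $w'$ is a rotation of $w$, and $\Psi_w[Y_w]>0$ if $w$ is admissible. Given a linear relation among the classes $\Psi_w$, evaluate it on $[Y_w]$ for a longest word $w$ occurring in it. This shows that they are independent.

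Finally, the cohomology is computed by the cochains of weight zero, and on these the contraction with $L_0$ anticommutes with the differential. It kills every $\eta_J$ and sends $\xi$ to $1$. So it kills $\Psi_w$ and sends $\Psi'_w$ to $\Psi_w$. The lemma follows.\qed

\pf{Proof of Theorem 1.1(2)} Lemma 3.3 gives $h_k\ge\nu_k+\nu_{k-1}$. The generating function of all words is $\big(1-z^2(1+z)^{n-1}\big)^{-1}$. For $n\ge2$, letters of degrees $2$ and $3$ both occur, so the number of words of degree $k$ is asymptotic to a positive multiple of $\rho^{-k}$. Only $O(k\rho^{-k/2})$ of them are fixed by a nontrivial rotation. The others are admissible, and each has at most $k$ rotations. Thus $\liminf\nu_k^{1/k}\ge\rho^{-1}$. A finitely generated graded commutative algebra has polynomial growth, which gives the last assertion.\qed

\sect{4. \ The Third Cohomology}%
Since $\nu_2=1$ and $\nu_3=n-1$, we have $h_3\ge n$. For the opposite inequality we first show that every class has a polynomial representative. Let $\mathfrak d\subset P_3$ be the ideal of the small diagonal.

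\st{Lemma 4.1.}{For large $l$, every cycle $[Y]$ with $Y\in\mathfrak d^l$ is a boundary.}

\pf{Proof} The ideal $I_{13}I_{23}+I_{12}I_{23}+I_{12}I_{13}$ has radical $\mathfrak d$. After splitting $Y$ into three terms and permuting the variables in each, we may assume that $Y\in(I_{13}I_{23})^{l'}$, where $l'\to\infty$ with $l$. We may also assume that $Y$ is skew-symmetric in $u_1,u_2$. The boundary of $[Y]$ is then $\pm[\br_{12}Y]$, so $\br_{12}Y\in P_2$ is symmetric.

Let $K\subset P_2$ be the ideal of the diagonal. The map $\br=\br_{12}:K\to A$ is surjective and $P_2$-linear. Its tensor square gives an exact sequence of $P_4$-modules
$$K\otimes K\longrightarrow(A\otimes K)\oplus(K\otimes A)\longrightarrow A\otimes A,$$
with maps $(\br\otimes1,\,1\otimes\br)$ and $(1\otimes\br)-(\br\otimes1)$. Since $\br_{12}Y$ is symmetric, the pair $\big(Y(u_3,u_4,u_1),\,Y(u_1,u_2,u_3)\big)$ lies in the kernel of the second map.

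Put $\mathfrak a=I_{13}I_{14}I_{23}I_{24}$. By Artin--Rees, for large $l'$ this pair lies in a high power of $\mathfrak a$ times the middle term. By Artin--Rees again, it has a preimage $\tilde Y\in\mathfrak a^2(K\otimes K)$. Only $\br_{12}$ and $\br_{34}$ contribute to the boundary of $[\tilde Y]$, and they contribute equally. So this boundary is $\pm2[Y]$.\qed\medskip

By Lemma 4.1, the restriction of a $3$-cocycle to the cycles extends to a linear form that kills $[\mathfrak d^l]$. This form is a cocycle in the same class, and we may replace it by its component of weight zero. The part of $P_3$ of weight zero is the group algebra of $M^2$, and $\mathfrak d$ meets it in the augmentation ideal. So the value of our cocycle on $(L_{\mu_1},L_{\mu_2},L_{\mu_3})$, for $\mu_1+\mu_2+\mu_3=0$, is a polynomial in the coordinates of the $\mu_i$.

As coordinates of $\mu=\sum m_r\beta_r$ we use $v=(x,y)$, where $x=\mu\in\C$ and $y=(m_1,\dots,m_{n-1})$. A {\it polynomial $k$-cochain} is a skew-symmetric polynomial $p(v_1,\dots,v_k)$ on the subspace $\sum v_i=0$, and
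$$dp(v_0,\dots,v_k)=\sum_{i<j}(-1)^{i+j}(x_j-x_i)\,p(v_i+v_j,v_0,\dots,\hat v_i,\dots,\hat v_j,\dots,v_k).$$
It remains to show that the third cohomology of this complex has dimension at most $n$. The complex is graded by the degrees in $x$ and in $y$. Its part of $y$-degree zero is the reduced complex of the Virasoro conformal algebra, whose third cohomology is one dimensional by [1, Section 7].

For a polynomial $\varphi$ on $x_1+\dots+x_k=0$, define a polynomial on $x_0+\dots+x_k=0$ by
$$\Delta\varphi=\sum_{i=1}^k(x_i-x_0)\,\varphi(x_1,\dots,x_i+x_0,\dots,x_k).$$
We eliminate $x_k$ from both. For $k=2$ this reads $\Delta\varphi(a,x)=(x-a)\varphi(x+a)-(x+2a)\varphi(x)$.

\st{Lemma 4.2.}{The map $\Delta$ is injective for $k=2,3$. For $k=3$, the monomials $x_0^2x_1x_2^2$ and $x_0^2x_1^2x_2$ have equal coefficients in $\Delta\varphi$.}

\pf{Proof} We may take $\varphi$ homogeneous. The coefficient of $x_0$ in $\Delta\varphi$ is $(\deg\varphi-k-1)\varphi$, so only degree $k+1$ matters. For $k=2$ we have $\Delta(x^3)=-2a^3x-a^4\ne0$. For $k=3$ and $\varphi=\sum\varphi_ix_1^ix_2^{4-i}$, the coefficients of $x_0^2$ and $x_0^3$ are
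$$(2\varphi_0-\varphi_1)x_2^3-\varphi_2(x_1x_2^2+x_1^2x_2)+(2\varphi_4-\varphi_3)x_1^3,$$
$$-(2\varphi_0+\varphi_2)x_2^2-2(\varphi_1+\varphi_3)x_1x_2-(\varphi_2+2\varphi_4)x_1^2.$$
Both assertions follow.\qed

\pf{Proof of Theorem 1.1(3)} Let $p$ be a polynomial $3$-cocycle of degree $e$ in $x$ and degree $\ell\ge1$ in $y$. Put
$$\kappa_y(a,x)=p\big((a,0),(x,y),(-a-x,-y)\big).$$
Since $\ell\ge1$, the equation $dp=0$ with $y_0=y_1=0$ says that each $\kappa=\kappa_y$ satisfies
$$\begin{aligned}(b-a)\kappa(a+b,x)={}&(x+2a+b)\kappa(b,x)-(x-a)\kappa(b,x+a)\\&-(x+a+2b)\kappa(a,x)+(x-b)\kappa(a,x+b).\end{aligned}\eqno(4.1)$$
With $y_0=0$ alone, and $p$ regarded as a polynomial in $x$ for fixed $y_1,y_2,y_3$, it says that
$$-\Delta p=(x_2-x_1)\kappa_{y_3}(x_0,x_3)+(x_3-x_2)\kappa_{y_1}(x_0,x_1)+(x_1-x_3)\kappa_{y_2}(x_0,x_2).\eqno(4.2)$$

{\bf Claim.} If every $\kappa_y$ lies in the image of $\Delta$, then $p$ is a coboundary.

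Write $\kappa_y=\Delta\varphi_y$. By Lemma 4.2, $\varphi_y$ is unique. So it is a polynomial of degree $\ell$ in $y$, and the skew-symmetry of $p$ gives $\varphi_{-y}(-x)=-\varphi_y(x)$. Thus $\varphi$ is a polynomial $2$-cochain. The cocycle $p+d\varphi$ has $\kappa=0$, so it vanishes by (4.2) and Lemma 4.2. This proves the claim.

Setting $a=0$ in (4.1) gives $\Delta(\kappa(0,\cdot))=0$, hence $\kappa(0,x)=0$. Differentiating (4.1) at $a=0$ then gives
$$(e-4)\kappa=\Delta\alpha,\qquad\alpha(x)=\frac{\p\kappa}{\p a}(0,x).$$
If $e\ne4$, then $p$ is a coboundary by the claim. If $e=4$, then $\alpha=0$, and so
$$\kappa_y=\gamma(y)a^2x^2+\gamma_3(y)a^3x+\gamma_4(y)a^4.$$
Suppose $\gamma=0$. Then $\kappa_y$ is a multiple of $a^4$ modulo $\Delta(x^3)$. Now $\Delta(x^3)$ satisfies (4.1), whereas $a^4$ does not, as the coefficient of $a^2b^3$ shows. So $\kappa_y$ is a multiple of $\Delta(x^3)$, and $p$ is again a coboundary.

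It remains to restrict $\gamma$. The coefficient of $x_0^2$ on the right side of (4.2) is
$$\gamma(y_3)(x_2-x_1)(x_1+x_2)^2-\gamma(y_1)(x_1+2x_2)x_1^2+\gamma(y_2)(2x_1+x_2)x_2^2.$$
By Lemma 4.2, the monomials $x_1x_2^2$ and $x_1^2x_2$ have equal coefficients here. This means that
$$\gamma(y_1)+\gamma(y_2)+\gamma(y_3)=0\qquad\mbox{whenever }y_1+y_2+y_3=0.$$
So $\gamma$ is a linear form in $n-1$ variables. The cocycles of positive $y$-degree therefore contribute at most $n-1$ dimensions, and $h_3\le1+(n-1)=n$.\qed

\sect{References}%
{\small
[1] B.~Bakalov, V.~G.~Kac and A.~A.~Voronov, Cohomology of conformal algebras, {\it Comm. Math. Phys.} {\bf200} (1999), 561--598.

\noindent[2] Y.~Billig and K.~Dykes, Gelfand--Fuks cohomology of vector fields on algebraic varieties, arXiv:2410.20316.

\noindent[3] Y.~Billig and V.~Futorny, Classification of irreducible representations of Lie algebra of vector fields on a torus, {\it J. Reine Angew. Math.} {\bf720} (2016), 199--216.

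\noindent[4] Y.~Billig and K.-H.~Neeb, On the cohomology of vector fields on parallelizable manifolds, {\it Ann. Inst. Fourier} {\bf58} (2008), 1937--1982.

\noindent[5] R.~Bott and G.~Segal, The cohomology of the vector fields on a manifold, {\it Topology} {\bf16} (1977), 285--298.

\noindent[6] K.-T.~Chen, Iterated path integrals, {\it Bull. Amer. Math. Soc.} {\bf83} (1977), 831--879.

\noindent[7] J.~Ecker and M.~Schlichenmaier, The low-dimensional algebraic cohomology of the Virasoro algebra, arXiv:1805.08433.

\noindent[8] B.~L.~Feigin and D.~B.~Fuks, Homology of the Lie algebra of vector fields on the line, {\it Funct. Anal. Appl.} {\bf14} (1980), 201--212.

\noindent[9] B.~Feigin, A.~Kanel-Belov and A.~Khoroshkin, On finite dimension of homology of subalgebras of vector fields, arXiv:2211.08510.

\noindent[10] D.~B.~Fuks, {\it Cohomology of Infinite-Dimensional Lie Algebras}, Consultants Bureau, New York, 1986.

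\noindent[11] I.~M.~Gelfand and D.~B.~Fuks, Cohomologies of the Lie algebra of vector fields on the circle, {\it Funct. Anal. Appl.} {\bf2} (1968), 342--343.

\noindent[12] B.~Hennion and M.~Kapranov, Gelfand--Fuchs cohomology in algebraic geometry and factorization algebras, {\it J. Amer. Math. Soc.} {\bf36} (2023), 311--396.

\noindent[13] R.~Lu and K.~Zhao, Classification of irreducible weight modules over higher rank Virasoro algebras, {\it Adv. Math.} {\bf206} (2006), 630--656.

\noindent[14] O.~Mathieu, Classification of Harish-Chandra modules over the Virasoro Lie algebra, {\it Invent. Math.} {\bf107} (1992), 225--234.

\noindent[15] J.~Patera and H.~Zassenhaus, The higher rank Virasoro algebras, {\it Comm. Math. Phys.} {\bf136} (1991), 1--14.

\noindent[16] Y.~Su, Simple modules over the high rank Virasoro algebras, {\it Comm. Alg.} {\bf29} (2001), 2067--2080.

\noindent[17] Y.~Su, Classification of Harish-Chandra modules over the higher rank Virasoro algebras, {\it Comm. Math. Phys.} {\bf240} (2003), 539--551.

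\noindent[18] Y.~Su and K.~Zhao, Generalized Virasoro and super-Virasoro algebras and modules of the intermediate series, {\it J. Alg.} {\bf252} (2002), 1--19.
}
\end{document}
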